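\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{prb}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Cbb}{\mathbb C}
\newcommand{\Dc}{\overline{D}}
\newcommand{\pa}{\partial}
\newcommand{\za}{\zeta}
\newcommand{\er}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Rl}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Inner functions without critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32A40; Secondary 32A35, 32E30, 32H02, 32T15}
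\keywords{Inner function, critical point, holomorphic submersion, strongly pseudoconvex domain, peak function}

\begin{abstract}
We construct an inner function with nowhere vanishing gradient in the unit ball of $\mathbb C^d$, $d\ge 2$.
More generally, for $q<d$, every holomorphic submersion of the ball into a bounded domain $\Omega\subset\mathbb C^q$
is a limit of submersions into $\Omega$ whose boundary values lie in $\partial\Omega$ almost everywhere.
The construction also works in a smooth strongly pseudoconvex domain of a Stein manifold.
It shows that, for $q<d$, the only obstruction to the existence of $q$ inner functions
with everywhere independent differentials is topological.
\end{abstract}

\maketitle

\section{Introduction}\label{s_int}

Throughout the paper, $D$ is a relatively compact strongly pseudoconvex domain with $C^\infty$ boundary
in a Stein manifold of dimension $d\ge 2$. The principal example is the unit ball $B_d\subset\Cbb^d$.
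We write $\sigma$ for the normalized surface measure on $\pa D$,
and $\cO(\Dc)$ for the space of functions holomorphic near $\Dc$.
A bounded holomorphic map $F$ on $D$ has nontangential limits $F^*(\za)$ for $\sigma$-a.e.\ $\za\in\pa D$.

\subsection{Inner functions}
\begin{df}
A nonconstant bounded holomorphic function $I$ on $D$ is \textsl{inner} if $|I^*|=1$ $\sigma$-a.e.
\end{df}

Inner functions in the ball were constructed by Aleksandrov \cite{Al82} and by L{\o}w \cite{Lo82},
who continued the work of Hakim and Sibony \cite{HS82}.
See \cite{Al84, Lo84} for strongly pseudoconvex domains and \cite{Ru86} for a systematic account.
These constructions prescribe the boundary modulus of a function and approximate given data inside the domain.
They do not control the zeros of the gradient.
By contrast, the critical sets of inner functions of one variable are the subject of a developed theory; see \cite{KR08}.

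\subsection{Noncritical functions}
A holomorphic map $F=(f_1,\dots,f_q)$ is a \textsl{submersion} if $df_1,\dots,df_q$ are linearly independent at every point.
For $q=1$, one speaks of a \textsl{noncritical} function.
Gunning and Narasimhan \cite{GN67} found a noncritical function on every open Riemann surface.
Forstneri\v{c} \cite{Fr03} did so on every Stein manifold and proved the homotopy principle for submersions into $\Cbb^q$, $q<d$.
Submersions of the ball with complete fibers were obtained by Alarc\'on \cite{Ala22}.
The approximation method of \cite{Fr03} removes critical points by composition with Fatou--Bieberbach maps,
and it does not preserve a bound for the function. This leaves the following question.

\begin{prb}\label{prb}
Is there a noncritical inner function in $B_d$, $d\ge 2$?
\end{prb}

We have not traced this question to a printed source, and we know of no earlier answer in any dimension $d\ge2$.
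General position is of no help, because isolated critical points survive small perturbations.
Moreover, in the presence of a large symmetry group, critical points are unavoidable:
Koziarz and Mok \cite[Theorem~1]{KM10} proved that no holomorphic submersion $B_d\to B_q$, $q<d$,
is equivariant with respect to a cocompact lattice.

\subsection{Inner submersions}
We solve Problem~\ref{prb} in the affirmative, in the following stronger form.

\begin{theorem}\label{t_ball}
Let $1\le q<d$ and let $\Omega\subset\Cbb^q$ be a bounded domain.
Every holomorphic submersion $B_d\to\Omega$ is a locally uniform limit of holomorphic submersions $G:B_d\to\Omega$
such that $G^*\in\pa\Omega$ $\sigma$-a.e.
In particular, there is a noncritical inner function in $B_d$.
\end{theorem}

This is a consequence of an approximation theorem for general $D$.

\begin{theorem}\label{t_main}
Let $1\le q<d$ and let $F=(f_1,\dots,f_q)$ be a holomorphic submersion of a neighborhood of $\Dc$ into $\Cbb^q$.
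\begin{itemize}
\item[(i)] Let $\Omega\subset\Cbb^q$ be a bounded domain containing $F(\Dc)$.
Then $F$ is a locally uniform limit on $D$ of holomorphic submersions $G:D\to\Omega$ with $G^*\in\pa\Omega$ $\sigma$-a.e.
\item[(ii)] Let $\omega_k\in C(\Dc)$ and $|f_k|<\omega_k$ on $\Dc$, $k=1,\dots,q$.
Then $F$ is a locally uniform limit on $D$ of holomorphic submersions $(g_1,\dots,g_q)$
such that $|g_k|<\omega_k$ on $D$ and $|g_k^*|=\omega_k$ $\sigma$-a.e.\ for all $k$.
\end{itemize}
\end{theorem}

Together with \cite{Fr03}, it gives a version of Forstneri\v{c}'s existence theorem for inner functions.

\begin{theorem}\label{t_top}
For $1\le q<d$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] there are $q$ inner functions in $D$ whose differentials are linearly independent at every point;
\item[(ii)] there are $q$ continuous $(1,0)$-forms on $D$ which are linearly independent at every point.
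\end{itemize}
They always hold for $q=[(d+1)/2]$. If $D\subset\Cbb^d$, then they hold for $q=d-1$.
\end{theorem}

The outer scheme of the proof is Aleksandrov's \cite{Al82}; see also \cite{Ru86}.
One repeatedly adds a weakly small function whose $L^2$-norm is comparable with its supremum norm.
As in \cite{HS82, Lo82, RW83}, this function is assembled from peak functions attached to separated boundary points.

The difficulty is that overlapping peak functions produce critical points.
If the peaks are moved far enough apart to prevent this, then the $L^2$-norm of their sum tends to zero.
We overcome this by replacing each peak function with a finite tree of peak functions on nested caps,
in which every member is transversal to its predecessor.
The use of regions where one or two terms of a sum dominate is reminiscent of Viro's patchworking \cite{Vi06}.

\subsection*{Organization of the paper}
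Section~\ref{s_caps} contains geometric lemmas.
The trees of peak functions, called blocks, are constructed in Section~\ref{s_blocks}, which is the core of the paper.
In Section~\ref{s_pert}, blocks are used to perturb submersions.
Theorems~\ref{t_ball}--\ref{t_top} are proved in Section~\ref{s_proofs}.

\section{Boundary caps}\label{s_caps}

\subsection{A quasi-distance}
By the embedding theorem of Forn{\ae}ss \cite{Fo76}, we may assume that a neighborhood $\cM$ of $\Dc$
is a locally closed complex submanifold of some $\Cbb^\nu$, that $D=\cM\cap\{\psi<0\}$,
and that $\cM$ meets $\{\psi=0\}$ transversally.
Here $\{\psi<0\}$ is a bounded convex domain, and $\psi$ is a smooth function
whose real Hessian $\nabla^2\psi$ is positive definite on the closure of this domain.
For the ball, take $\psi(z)=|z|^2-1$.

The letters $C$ and $c$ denote positive constants depending only on these data.
The phrases ``$r$ is small'' and ``$X$ is large'' in Sections~\ref{s_caps} and \ref{s_blocks}
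refer to thresholds of the same kind.

Let $\pa\psi(z)x=\sum_k \frac{\pa\psi}{\pa z_k}(z)x_k$ and $T^c_z=\{x\in T_z\cM:\pa\psi(z)x=0\}$.
Fix a neighborhood $D_0$ of $\pa D$ in $\Dc$ on which the restriction of $\pa\psi(z)$ to $T_z\cM$ has norm at least $c$.
For $z\in\Dc$ and $\za\in\pa D$, set
\[
H(z,\za)=\pa\psi(\za)(\za-z),\qquad \rho(z,\za)=|H(z,\za)|^{1/2}.
\]
Taylor's formula gives
\begin{equation}\label{e_convex}
\Rl H(z,\za)\ge c|z-\za|^2,\qquad\text{hence}\qquad |z-\za|\le C\rho(z,\za).
\end{equation}
For $\xi\in\pa D$, we have
$H(z,\za)-H(\xi,\za)=H(z,\xi)+(\pa\psi(\za)-\pa\psi(\xi))(\xi-z)$. Therefore,
\begin{equation}\label{e_H}
|H(z,\za)-H(\xi,\za)|\le \rho(z,\xi)^2+C\rho(z,\xi)\rho(\xi,\za).
\end{equation}
It follows that, for a constant $\Lambda\ge1$,
\begin{equation}\label{e_tri}
|\rho(z,\za)-\rho(\xi,\za)|\le\Lambda\rho(z,\xi).
\end{equation}
Indeed, this is trivial if $\rho(z,\za)+\rho(\xi,\za)\le\rho(z,\xi)$; otherwise, divide \eqref{e_H} by this sum.
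Define the caps
\[
U(\za,r)=\{z\in\Dc:\rho(z,\za)<r\},\qquad V(\za,r)=U(\za,r)\cap\pa D.
\]

\begin{lemma}\label{l_meas}
Let $r$ be small, let $r\le\er\le1$, and let $y\in T^c_\za$ be a unit vector. Then
\begin{itemize}
\item[(i)] $cr^{2d}\le\sigma(V(\za,r))\le Cr^{2d}$;
\item[(ii)] $\sigma\{\xi\in\pa D:|\rho(\xi,\za)-r|\le\er r\}\le C\er r^{2d}$;
\item[(iii)] $\sigma\{\xi\in V(\za,r):|(\pa\psi(\xi)-\pa\psi(\za))y|\le\er r\}\le C\er r^{2d}$.
\end{itemize}
The upper estimate in \textup{(i)} holds for all $r>0$.
\end{lemma}
\begin{proof}
Let $x$ be the orthogonal projection of $\xi-\za$ onto $T^c_\za$, and let $\theta=\Imm H(\xi,\za)$.
By transversality, $(x,\theta)$ are coordinates on $\pa D$ near $\za$, with bounds uniform in $\za$,
and $\sigma$ is comparable with $dx\,d\theta$.

If $\rho(\xi,\za)\le2r$, then $|x|\le Cr$, $|\theta|\le4r^2$ and $\xi-\za=x+O(r^2)$.
Expanding the equation $\psi(\xi)=0$ at $\za$, we get
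\begin{equation}\label{e_model}
H(\xi,\za)=\tfrac14\nabla^2\psi(\za)(x,x)+i\theta+O(r^3).
\end{equation}
Conversely, if $|x|\le cr$ and $|\theta|\le cr^2$, then $|H(\xi,\za)|\le|\theta|+C|\xi-\za|^2<r^2$. This proves (i).

By homogeneity, the set $\{|\frac14\nabla^2\psi(\za)(x,x)+i\theta|\le\lambda\}$ has volume $c_\za\lambda^d$, where $c_\za\le C$.
So, \eqref{e_model} implies (ii). Finally,
\[
2\Rl\,(\pa\psi(\xi)-\pa\psi(\za))y=\nabla^2\psi(\za)(x,y)+O(r^2),
\]
and the functional $x\mapsto\nabla^2\psi(\za)(x,y)$ has norm at least $c$ on $T^c_\za$. This yields (iii).
\end{proof}

\subsection{A packing lemma}
We need a Vitali-type statement with a lower bound for the radii.

\begin{lemma}\label{l_pack}
Let $X$ be large, $0<r\le1/X$, and $V=V(\za,r)$.
Let $\cA$ be a Borel subset of $V(\za,(1-X^{-1/8})r)$.
Then there are pairwise disjoint caps $U(\xi_j,s_j)\subset U(\za,r)$, at most $Ce^{2dX^{1/4}}$ in number, such that
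\[
\xi_j\in\cA,\qquad re^{-X^{1/4}}\le s_j\le rX^{-2},
\]
\[
\sigma\Big(V\setminus\bigcup_jV(\xi_j,s_j)\Big)\le\sigma(V\setminus\cA)+CX^{-1}\sigma(V).
\]
\end{lemma}
\begin{proof}
We select the caps in rounds $k=1,2,\dots$, using the radius $s=rX^{-2k}$ in round $k$.
As long as there is a point $\xi\in\cA$ with
\begin{equation}\label{e_rule}
\rho(\xi,\xi_i)\ge s_i+\Lambda s\quad\text{for all caps $U(\xi_i,s_i)$ selected so far,}
\end{equation}
we add $U(\xi,s)$ to the family.
By \eqref{e_tri}, the caps are disjoint and lie in $U(\za,r)$. In particular, each round is finite.

Let $E_k$ be the part of $V$ which is not covered after round $k$, with $E_0=V$.
At the end of round $k$, every point of $E_{k-1}\cap\cA$ violates \eqref{e_rule} for some $i$.
If $i$ belongs to an earlier round, then the point lies in the shell $s_i\le\rho(\cdot,\xi_i)<(1+\Lambda X^{-2})s_i$.
By Lemma~\ref{l_meas}, all these shells have total measure at most $CX^{-2}\sigma(V)$.
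If $i$ belongs to round $k$, then the point lies in $V(\xi_i,(1+\Lambda)s)$. Thus,
\[
\sigma(E_{k-1})\le b+C\big(\sigma(E_{k-1})-\sigma(E_k)\big),\qquad b=\sigma(V\setminus\cA)+CX^{-2}\sigma(V).
\]
Hence, $\sigma(E_k)\le b+(1-c)^k\sigma(V)$.
We stop after $O(\log X)$ rounds, when $(1-c)^k\le1/X$.
All radii are then at least $re^{-C\log^2X}\ge re^{-X^{1/4}}$.
The bound for the number of caps follows from Lemma~\ref{l_meas}(i).
\end{proof}

\section{Blocks}\label{s_blocks}

\subsection{Definition and the main proposition}
For $Q\in\cO(\Dc)$ and $z\in\Dc$, put
\[
\|Q\|_r(z)=|Q(z)|+r\,\big\|dQ(z)|_{T^c_z}\big\|+r^2\|dQ(z)\|.
\]
Note that $\|Q\|_r\le(r/s)^2\|Q\|_s$ for $s\le r$.

In this section, we fix a compact set $W\subset D_0$, a number $L\ge1$,
and vector fields $y(z),n(z)\in T_z\cM$, $z\in W$, such that
\begin{equation}\label{e_fields}
\begin{gathered}
\pa\psi(z)y(z)=0,\qquad |y(z)|=1,\qquad |y(z)-y(z')|\le L|z-z'|,\\
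\pa\psi(z)n(z)=1,\qquad |n(z)|\le L.
\end{gathered}
\end{equation}
It is essential that \emph{the constants and thresholds below do not depend on $W$, $L$, $y$ or $n$}.
Write $\cY Q=dQ(y)$ and $\cN Q=dQ(n)$.
On $D_0$, there is a vector $n_0(z)\in T_z\cM$ with $\pa\psi(z)n_0(z)=1$ and $|n_0(z)|\le C$.
Since $n-n_0\in T^c_z$, we obtain
\begin{equation}\label{e_YN}
r|\cY Q|\le\|Q\|_r,\qquad r^2|\cN Q|\le C\|Q\|_r\qquad\text{on $W$, if $Lr\le1$.}
\end{equation}

A triple $(\za,r,X)$ with $\za\in\pa D$, $r>0$, $X\ge1$ is \textsl{admissible} if $U(\za,r)\subset W$ and $LrX\le1$.

\begin{df}\label{d_block}
Let $(\za,r,X)$ be admissible. A function $Q\in\cO(\Dc)$ is a \textsl{$(\za,r,X)$-block} if
\begin{itemize}
\item[(B1)] $\|Q\|_r(z)\le\exp\big(-X-\sqrt X-\rho(z,\za)/r\big)$ for $z\in\Dc\setminus U(\za,r)$;
\item[(B2)] $|Q|\le2-1/X$ on $\Dc$;
\item[(B3)] there is no point of $U(\za,r)$ at which
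\begin{equation}\label{e_forb}
r^2|\cN Q|\le e^{-X}/X\quad\text{and}\quad e^{-X}\le r|\cY Q|\le400e^{-X}.
\end{equation}
\end{itemize}
The \textsl{mass} of the block is the ratio
\[
\sigma\{\xi\in V(\za,r):|Q(\xi)|\ge1/5+1/X\}\big/\sigma(V(\za,r)).
\]
\end{df}

Property (B3) says that $dQ$ cannot cancel a differential which is essentially tangential and of size about $e^{-X}/r$.
A single peak function gives a block, but its mass tends to zero as $X\to\infty$.
The next result removes this loss.

\begin{proposition}\label{p_block}
There are constants $X_0$ and $c_0>0$ such that, for every admissible triple with $X\ge X_0$,
there is a $(\za,r,X)$-block of mass at least
\[
p(X)=c_0(1+X^{-1/16}).
\]
\end{proposition}

\subsection{A single peak function}
Fix an admissible triple with $X$ large. Put $U=U(\za,r)$, $V=V(\za,r)$, $A=X+2\sqrt X$, and
\[
w=\frac{H(z,\za)}{r^2},\qquad t=|w|^{1/2},\qquad
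\tau=\frac{\pa\psi(\za)y(z)}{r}=\frac{(\pa\psi(\za)-\pa\psi(z))y(z)}{r}.
\]
Thus, $\Rl w\ge0$ on $\Dc$ and $U=\{t<1\}$. Define
\[
g=\Phi(w),\qquad \Phi(w)=\exp\Big(-\frac{2Aw}{1+w}+2-2\sqrt{1+w}\Big).
\]
Clearly, $g\in\cO(\Dc)$. Also, put $\gamma=|\Phi'(w)|$ and $m=e^{-Au}$, where
\[
u=\Rl\frac{2w}{1+w}=\frac{2(\Rl w+|w|^2)}{|1+w|^2}=1+\frac{|w|^2-1}{|1+w|^2}.
\]
We have $u\ge1$ outside $U$. On $U$, the above formulas and \eqref{e_convex} give
\begin{equation}\label{e_u}
c|\tau|^2\le\tfrac12\Rl w\le u\le\min\Big\{2t^2,\ 1-\frac{1-t}{4}\Big\}.
\end{equation}

\begin{lemma}\label{l_peak}
We have $|g|\le1$ on $\Dc$, and
\begin{equation}\label{e_gtail}
\|g\|_r\le\tfrac12e^{-X-\sqrt X-t}\quad\text{on }\Dc\setminus U.
\end{equation}
On $U$, we have $|\tau|\le C$ and
\begin{equation}\label{e_gin}
\frac m3\le|g|\le m,\quad \frac{Xm}{6}\le\gamma\le3Xm,\quad
r|\cY g|=\gamma|\tau|,\quad \frac\gamma2\le r^2|\cN g|\le2\gamma.
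\end{equation}
If $R\in\cO(\Dc)$, $z\in U$ and $\|R\|_r(z)\le m(z)$, then \eqref{e_forb} fails at $z$ for $Q=g+R$.
Finally, $g$ is a block of mass at least $cX^{-d}$.
\end{lemma}
\begin{proof}
We have $\Rl\sqrt{1+w}\ge\max\{1,t/\sqrt2\}$ on $\Dc$, and $\Rl\sqrt{1+w}\le\sqrt2$ on $U$.
Hence, $|g|\le m\le1$ and $|g|\le e^{2-Au-\sqrt2\,t}$ on $\Dc$, while $|g|\ge m/3$ on $U$. Since
\[
\frac{\Phi'(w)}{\Phi(w)}=-\frac{2A}{(1+w)^2}-\frac1{\sqrt{1+w}},
\]
we get $\gamma\le3X|g|$ on $\Dc$ and $\gamma\ge X|g|/2$ on $U$.

Next, $r^2dg(z)x=-\Phi'(w)\,\pa\psi(\za)x$.
For a unit vector $x\in T^c_z$, we have $|\pa\psi(\za)x|\le C|z-\za|\le Crt$.
So, $\|g\|_r\le CX(1+t)|g|$, which implies \eqref{e_gtail}, and $|\tau|\le C$ on $U$.
Also, $|\pa\psi(\za)n(z)-1|\le CLr\le1/2$ on $U$. This completes the proof of \eqref{e_gin}.

If $\|R\|_r(z)\le m(z)$, then \eqref{e_YN} and \eqref{e_gin} show that, at $z$,
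\[
r|\cY(g+R)|\le CXm,\qquad r^2|\cN(g+R)|\ge cXm.
\]
The ratio of these quantities is at most $C$, whereas \eqref{e_forb} requires it to be at least $X$.
Taking $R=0$, we see that $g$ is a block.

On $V(\za,r/\sqrt{10X})$, we have $Au\le1/4$ by \eqref{e_u}, so $|g|\ge e^{-1/4}/3\ge1/5+1/X$.
Lemma~\ref{l_meas}(i) gives the estimate for the mass.
\end{proof}

\subsection{The inductive construction}
We fill almost all of $V$ with much smaller caps on which $\cY g$ is nearly constant in modulus,
and we place a block on each of them.
These new blocks have to avoid cancelling $dg$, which is much larger than the differential described in \eqref{e_forb}.
So, their parameters $X_j$ are smaller than $X$.

\begin{proof}[Proof of Proposition~\ref{p_block}]
Choose $X_0$ so large that Lemmas~\ref{l_pack} and \ref{l_peak} and all inequalities below hold for $X\ge X_0$.
None of these requirements involves $c_0$.
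Then choose $c_0$ so small that, for $X_0\le X\le X_0^{3/2}$, the block $g$ from Lemma~\ref{l_peak} has mass at least $2c_0$.
By induction, it suffices to treat a triple $(\za,r,X)$ with $X>X_0^{3/2}$,
assuming the proposition for all admissible triples with third entry in $[X_0,X-1]$.
We keep the notation of the previous subsection.

\smallskip
\textit{Step 1: the small caps.} Let
\[
\cA=\{\xi\in V:\ t(\xi)<1-X^{-1/8},\ |\tau(\xi)|\ge X^{-1/8}\}.
\]
For $\xi\in V$, the Lipschitz property of $y$ gives
\[
\Big|\tau(\xi)-\frac{(\pa\psi(\za)-\pa\psi(\xi))y(\za)}{r}\Big|\le CLr\le\frac CX.
\]
So, $\sigma(V\setminus\cA)\le CX^{-1/8}\sigma(V)$ by Lemma~\ref{l_meas}.
Let $U_j=U(\xi_j,s_j)$ be the caps provided by Lemma~\ref{l_pack}, and let $V_j=U_j\cap\pa D$. Then
\begin{equation}\label{e_cover}
\sigma\Big(V\setminus\bigcup_jV_j\Big)\le CX^{-1/8}\sigma(V).
\end{equation}
Denote by $t_j,u_j,m_j,\tau_j$ the values of $t,u,m,\tau$ at $\xi_j$. By \eqref{e_u},
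\begin{equation}\label{e_Au}
X^{2/3}\le Au_j\le X-\tfrac15X^{7/8}.
\end{equation}

For $z\in U$, we have $|w(z)-w(\xi_j)|\le C\rho(z,\xi_j)/r$.
This follows from \eqref{e_H} if $\rho(z,\xi_j)\le r$, and from $|w|<1$ otherwise.
Since $u$ is a Lipschitz function of $w$,
\begin{equation}\label{e_logm}
|\log m(z)-\log m_j|\le CX\rho(z,\xi_j)/r,\qquad z\in U.
\end{equation}
Also, $|\tau(z)-\tau_j|\le C|z-\xi_j|/r$ on $U$, because $Lr\le1$.
As $s_j\le rX^{-2}$ and $|\tau_j|\ge X^{-1/8}$, we conclude that
\begin{equation}\label{e_flat}
m_j/2\le m\le2m_j,\qquad |\tau_j|/2\le|\tau|\le2|\tau_j|\qquad\text{on }U_j.
\end{equation}

\smallskip
\textit{Step 2: the new parameters.} Put $b_j=Xm_j|\tau_j|$ and define $X_j$ by
\begin{equation}\label{e_Xj}
e^{-X_j}=\frac{s_jb_j}{25r},\qquad\text{that is,}\qquad
X_j=Au_j+\log\frac r{s_j}-\log\frac{X|\tau_j|}{25}.
\end{equation}
Since $1\le X|\tau_j|/25\le X^2\le r/s_j\le e^{X^{1/4}}$, we have $Au_j\le X_j\le Au_j+X^{1/4}$.
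Hence, by \eqref{e_Au} and \eqref{e_u},
\begin{equation}\label{e_Xrange}
X^{2/3}\le X_j\le X-1,\qquad\text{and}\qquad X_j\le X/2\ \text{ if }t_j\le1/3.
\end{equation}
The triples $(\xi_j,s_j,X_j)$ are admissible, and $X_j\ge X_0$.
Let $Q_j$ be a $(\xi_j,s_j,X_j)$-block of mass at least $p(X_j)$. We claim that
\[
Q=g+\sum_jQ_j
\]
is the required block.

\smallskip
\textit{Step 3: the tails.} If $z\notin U_j$, then (B1) for $Q_j$ and the inequality $e^{-X_j}\le m_j$ give
\[
\|Q_j\|_r(z)\le(r/s_j)^2\|Q_j\|_{s_j}(z)\le e^{2X^{1/4}-X^{1/3}}\,m_j\,e^{-X^2\rho(z,\xi_j)/r}.
\]
For $z\in U$, the product of the last two factors is at most $m(z)$ by \eqref{e_logm}.
For $z\notin U$, we have $\Lambda\rho(z,\xi_j)/r\ge t-1+X^{-1/8}$ by \eqref{e_tri};
so, this product is at most $e^{-X-\sqrt X-t}$.
There are at most $Ce^{2dX^{1/4}}$ indices $j$. Therefore,
\begin{equation}\label{e_tails}
\sum_{j:\,z\notin U_j}\|Q_j\|_r(z)\le
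\begin{cases}
X^{-3}m(z), & z\in U,\\
X^{-3}e^{-X-\sqrt X-t}, & z\in\Dc\setminus U.
\end{cases}
\end{equation}
Together with \eqref{e_gtail}, this proves (B1).

Outside $\bigcup_jU_j$, we have $|Q|\le1+X^{-3}$.
On $U_j$, we have $|g|\le2m_j\le X^{-3}$ by \eqref{e_Au}, and so
\begin{equation}\label{e_close}
|Q-Q_j|\le2X^{-3}\le\frac1{X_j}-\frac1X\qquad\text{on }U_j.
\end{equation}
Thus, (B2) for the functions $Q_j$ implies (B2) for $Q$.

\smallskip
\textit{Step 4: property \textup{(B3)}.} Suppose that $Q$ satisfies \eqref{e_forb} at a point $z\in U$.
By \eqref{e_tails} and Lemma~\ref{l_peak}, $z$ belongs to some $U_j$.
Write $Q_j=Q-g-R$, where $R=\sum_{i\ne j}Q_i$.
At $z$, we have $\|R\|_r\le m_j$ by \eqref{e_tails} and \eqref{e_flat},
and $r|\cY Q|\le400e^{-X}\le m_j$ by \eqref{e_Au}.
Furthermore, \eqref{e_gin} and \eqref{e_flat} give
\[
b_j/24\le r|\cY g|\le12b_j.
\]
Since $b_j\ge X^{7/8}m_j$, it follows that $b_j/25\le r|\cY Q_j|\le13b_j$. By \eqref{e_Xj}, this means that
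\[
e^{-X_j}\le s_j|\cY Q_j(z)|\le325e^{-X_j}.
\]
Similarly, \eqref{e_forb}, \eqref{e_gin} and \eqref{e_YN} give $r^2|\cN Q_j(z)|\le CXm_j$. Hence,
\[
s_j^2|\cN Q_j(z)|\le C\,\frac{s_j}{r|\tau_j|}\,e^{-X_j}\le CX^{-15/8}e^{-X_j}\le e^{-X_j}/X_j.
\]
The last two displays contradict (B3) for $Q_j$.

\smallskip
\textit{Step 5: the mass.} By \eqref{e_close}, if $|Q_j|\ge1/5+1/X_j$ at a point of $V_j$, then $|Q|\ge1/5+1/X$ at this point.
So, the mass of $Q$ is at least $\sum_jp(X_j)\sigma(V_j)/\sigma(V)$.

Every cap $V_j$ which meets $V(\za,r/4)$ has $t_j\le1/3$ by \eqref{e_tri}.
By \eqref{e_cover} and Lemma~\ref{l_meas}(i), such caps have total measure at least $c\,\sigma(V)$.
Since $p$ decreases, \eqref{e_cover} and \eqref{e_Xrange} show that the mass of $Q$ is at least
\begin{multline*}
p(X)(1-CX^{-1/8})+c\big(p(X/2)-p(X)\big)\\
\ge p(X)+c_0\big(c(2^{1/16}-1)X^{-1/16}-2CX^{-1/8}\big)\ge p(X).
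\end{multline*}
This completes the induction.
\end{proof}

\section{Perturbations of submersions}\label{s_pert}

Let $1\le q<d$, and let $F=(f_1,\dots,f_q)$ be a holomorphic submersion near $\Dc$.
Denote by $D_F$ the relatively open set of those $z\in D_0$ at which $df_1,\dots,df_q,\pa\psi$
are linearly independent on $T_z\cM$.

\begin{lemma}\label{l_null}
We have $\sigma(\pa D\setminus D_F)=0$.
\end{lemma}
\begin{proof}
Since $q<d$, near any point of $\pa D$ there is a zero-free holomorphic vector field $Z$ on $\cM$ with $dF(Z)=0$.
The function $Z\psi$ vanishes at the points of $\pa D\setminus D_F$.
At any zero of $Z\psi$ on $\pa D$, the real and imaginary parts of $Z$ are tangent to $\pa D$,
and $\overline Z(Z\psi)>0$, because $\psi$ is strictly plurisubharmonic.
So, the real or the imaginary part of $Z\psi$ has a nonzero differential along $\pa D$ at this point.
Thus, the zeros lie locally in a smooth hypersurface of $\pa D$.
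\end{proof}

Let $e_1,\dots,e_q$ be the standard basis of $\Cbb^q$.

\begin{proposition}\label{p_pert}
There is a constant $\kappa>0$, depending only on $D$, with the following property.
Let $F$ be as above, let $1\le k\le q$, and let $a\in C(\Dc)$ be positive.
Then there is a sequence of functions $P\in\cO(\Dc)$ which tends to zero locally uniformly in $D$,
and whose terms satisfy the following conditions:
\begin{itemize}
\item[(i)] $|P|<a$ on $\Dc$;
\item[(ii)] $F+Pe_k$ is a submersion near $\Dc$;
\item[(iii)] $\int_{\pa D}|P|^2\,d\sigma\ge\kappa\int_{\pa D}a^2\,d\sigma$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $k=1$.
By Lemma~\ref{l_null}, there is a compact set $K\subset\pa D\cap D_F$ with
$\int_Ka^2\,d\sigma\ge\frac12\int_{\pa D}a^2\,d\sigma$.
Let $W\subset D_F$ be a compact neighborhood of $K$ in $\Dc$.
By the definition of $D_F$, there are smooth vector fields $y$ and $n$ near $W$
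which satisfy \eqref{e_fields} for some $L$ and such that
\[
\cY f_1>0,\qquad \cN f_1=0,\qquad \cY f_i=\cN f_i=0\quad(2\le i\le q).
\]
Consequently, $F+Pe_1$ has rank $q$ at $z\in W$ unless
\begin{equation}\label{e_crit}
\cY(f_1+P)(z)=0\quad\text{and}\quad\cN P(z)=0.
\end{equation}

Let $r\to0$. The symbols $O$ and $o$ below are uniform in $z$ and $j$, but may depend on $F$, $a$, $K$ and $W$.
Select points $\za_j\in K$ one after another, for as long as possible,
so that $\rho(\za_j,\za_i)\ge(1+\Lambda)r$ for $i<j$.
The caps $U_j=U(\za_j,r)$ are disjoint and lie in $W$, and the caps $V(\za_j,(1+\Lambda)r)$ cover $K$.
Define $\alpha_j$ and $X_j$ by
\[
\alpha_j=\frac{a(\za_j)}4,\qquad e^{-X_j}=\frac{r\,\cY f_1(\za_j)}{2\alpha_j}.
\]
Then $X_j=\log(1/r)+O(1)$.
So, for small $r$, Proposition~\ref{p_block} provides $(\za_j,r,X_j)$-blocks $Q_j$ of mass at least $c_0$. Put
\[
P=\sum_j\alpha_jQ_j.
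\]

Let $z\in\Dc$ and $l\ge1$.
By \eqref{e_tri}, the disjoint caps $V(\za_j,r)$ with $\rho(z,\za_j)<lr$ lie in a single cap of radius $Clr$.
Hence, there are at most $Cl^{2d}$ of them, and $\sum_je^{-\rho(z,\za_j)/r}\le C$. So, (B1) gives
\begin{equation}\label{e_toptail}
\sum_{j:\,z\notin U_j}\alpha_j\|Q_j\|_r(z)=O\big(re^{-\sqrt{\log(1/r)}}\big)=o\Big(\frac r{\log(1/r)}\Big).
\end{equation}
In particular, $P\to0$ locally uniformly in $D$.
Also, $P=o(1)$ outside $\bigcup_jU_j$, and $|P|\le a(\za_j)/2+o(1)$ on $U_j$. This proves (i) for small $r$.

On a subset of $V(\za_j,r)$ of relative measure at least $c_0$, we have $|P|\ge a(\za_j)/20-o(1)$.
Since $a$ is uniformly continuous and the caps $V(\za_j,(1+\Lambda)r)$ cover $K$, it follows that
\[
\int_{\pa D}|P|^2\,d\sigma\ge c\int_Ka^2\,d\sigma-o(1).
\]
This proves (iii).

It remains to verify (ii) at each point $z\in\Dc$.
If $z\notin W$, then the numbers $\rho(z,\za_j)$ are bounded below by a positive constant.
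There are $O(r^{-2d})$ indices $j$, so (B1) gives $\|dP(z)\|=o(1)$.
Thus, $F+Pe_1$ has rank $q$ on $\Dc\setminus W$ for small $r$.

If $z\in W\setminus\bigcup_jU_j$, then $\cY P(z)=o(1)$ by \eqref{e_toptail}.
Since $\cY f_1$ is bounded below on $W$, \eqref{e_crit} is impossible.

Finally, suppose that \eqref{e_crit} holds at $z\in U_j$. By \eqref{e_toptail} and \eqref{e_YN},
\[
r|\cY Q_j(z)|=\frac{r\,(\cY f_1(\za_j)+o(1))}{\alpha_j}=(2+o(1))e^{-X_j},\qquad
r^2|\cN Q_j(z)|=o\big(e^{-X_j}/X_j\big).
\]
For small $r$, this contradicts (B3). So, $F+Pe_1$ has rank $q$ on $\Dc$, and hence near $\Dc$.
\end{proof}

\section{Proofs of the main results}\label{s_proofs}

We use the following standard fact.
If uniformly bounded holomorphic functions $h_l$ converge to $h$ locally uniformly in $D$,
then $h_l^*\to h^*$ weakly in $L^2(\sigma)$.
Indeed, holomorphic functions are harmonic with respect to the induced K\"ahler metric on $\cM$,
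so every weak-star cluster point of the sequence $h_l^*$ has Poisson integral $h$.

\subsection{Approximation}
\begin{proof}[Proof of Theorem~\ref{t_main}]
We treat both parts at once. For $(z,x)\in\Dc\times\Cbb^q$ and $1\le k\le q$, put
\[
\delta_k(z,x)=\dist(x,\Cbb^q\setminus\Omega)\ \text{ in case (i)},\qquad
\delta_k(z,x)=\omega_k(z)-|x_k|\ \text{ in case (ii)}.
\]
The set $\cG=\{\delta_1>0,\dots,\delta_q>0\}$ is bounded, is relatively open, and contains the graph of $F$ over $\Dc$.
If $(z,x)\in\cG$ and $|\lambda|<\delta_k(z,x)$, then $(z,x+\lambda e_k)\in\cG$.

Fix $\er_0>0$ and an exhaustion of $D$ by compact sets $K_l\subset\operatorname{int}K_{l+1}$, $l\ge1$, with $K_1$ prescribed.
Starting with $F_1=F$, we construct submersions $F_l$ near $\Dc$ whose graphs over $\Dc$ lie in $\cG$.

Given $F_l$, choose $0<\er_l\le\er_{l-1}/2$ with the following property:
every holomorphic map on $D$ which is within $2\er_l$ of $F_l$ on $K_{l+1}$
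has rank $q$ on $K_l$, and its graph over $K_l$ lies in $\cG$.
Take $k\in\{1,\dots,q\}$ with $k\equiv l\pmod q$,
and apply Proposition~\ref{p_pert} to $F_l$ and $a_l(z)=\delta_k(z,F_l(z))$.
The resulting sequence is bounded and tends to zero locally uniformly, hence weakly in $L^2(\sigma)$.
So, it has a term $P$ such that $\Delta_l=Pe_k$ satisfies
\[
\sup_{K_{l+1}}|\Delta_l|<\er_l,\qquad
|\langle\Delta_l,\Delta_i\rangle_{L^2(\sigma)}|\le2^{-l-i}\quad(i<l).
\]
Put $F_{l+1}=F_l+\Delta_l$. This is a submersion near $\Dc$, and its graph over $\Dc$ lies in $\cG$.

The maps $F_l$ converge locally uniformly in $D$ to a map $G$, and $|G-F_l|\le2\er_l$ on $K_{l+1}$.
Therefore, $G$ is a submersion, its graph lies in $\cG$, and $|G-F|\le\er_0$ on $K_1$.

The partial sums of $\sum_l\Delta_l$ are uniformly bounded, and the terms are almost orthogonal.
Hence, $\sum_l\|\Delta_l\|_{L^2(\sigma)}^2<\infty$, and the series converges in $L^2(\sigma)$.
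Thus, $F_l\to G^*$ in $L^2(\sigma)$. By Proposition~\ref{p_pert}(iii),
\[
\kappa\int_{\pa D}a_l^2\,d\sigma\le\|\Delta_l\|_{L^2(\sigma)}^2\to0.
\]
Letting $l\to\infty$ in a fixed residue class modulo $q$,
we obtain $\delta_k(\za,G^*(\za))=0$ for $\sigma$-a.e.\ $\za$ and every $k$.
In case (ii), this is the required equality.
In case (i), it says that $G^*\notin\Omega$ a.e. Since $G^*\in\overline\Omega$ a.e., we get $G^*\in\pa\Omega$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_ball}]
Given a submersion $F:B_d\to\Omega$, apply Theorem~\ref{t_main}(i) to the dilations $F(\lambda z)$ and let $\lambda\to1-$.
For the last assertion, take $\Omega=B_1$ and $F(z)=z_1$.
\end{proof}

\subsection{Inner functions with independent differentials}
We use two results of Forstneri\v{c} \cite[Theorems~I and II]{Fr03}.
First, every Stein manifold of dimension $d$ admits a holomorphic submersion into $\Cbb^{[(d+1)/2]}$.
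Second, if $q<d$ and the manifold carries $q$ pointwise independent continuous $(1,0)$-forms,
then it admits a holomorphic submersion into $\Cbb^q$.

\begin{proof}[Proof of Theorem~\ref{t_top}]
Obviously, (i) implies (ii). Assume (ii).
For small $\er>0$, the domain $D'=\cM\cap\{\psi<\er\}$ is Stein, and the inclusion $D\subset D'$ is a homotopy equivalence.
So, $D'$ also carries $q$ pointwise independent continuous $(1,0)$-forms.
Hence, there is a holomorphic submersion $F:D'\to\Cbb^q$.
After multiplication by a small constant, all components of $F$ are less than $1$ in modulus on $\Dc$.
Now, Theorem~\ref{t_main}(ii) with $\omega_k=1$ gives (i).

Condition (ii) holds for $q=[(d+1)/2]$ by the first result quoted above.
For $D\subset\Cbb^d$ and $q=d-1$, use the forms $dz_1,\dots,dz_{d-1}$.
\end{proof}

\begin{rem}
In general, the number $[(d+1)/2]$ cannot be increased.
The Stein manifold in \cite[Proposition~2.12]{Fr03} deformation retracts onto a compact set
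on which the Chern class $c_{[d/2]}$ of the cotangent bundle is nonzero.
No domain containing this set carries more than $[(d+1)/2]$ pointwise independent $(1,0)$-forms.
\end{rem}

\begin{rem}
The case $q=d$ is not covered by our results.
The proof needs two independent directions, $y$ and $n$, along which all but one of the components of $F$ have zero derivative.
For $q=d$, there is only one such direction.
\end{rem}

\end{document}
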